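\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cic}{C_{\mathrm{mp}}}

\begin{document}

\title[Moments-preserving cosine families: a short proof]{A short proof of the generation theorem for moments-preserving cosine families in $C[0,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobrowski and Mugnolo proved that exactly one realization of the second derivative in $C[0,1]$ generates a cosine family preserving the moments of order $0$ and $1$, and they represented this family by the method of images. We give a short proof in which the family is constructed, and its generator identified, by calculus alone. The required extensions are the fixed points of one explicit reflection operator, and the generator is found by taking second primitives. We also recover the symmetry of the family and the convergence of the related semigroup, with the optimal rate.
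\end{abstract}

\maketitle

\section{Introduction}

The idea of prescribing an integral of the solution of an evolution equation, in place of a boundary value, goes back to Cannon \cite{Can}. For the heat and wave equations on an interval, conditions on the moments of order $0$ and $1$ may replace both boundary conditions; Mugnolo and Nicaise \cite{MN} developed a Hilbert space theory of such problems.

The problem in $C[0,1]$ was solved by Bobrowski and Mugnolo \cite{BM} with Lord Kelvin's method of images, in the form given to it in \cite{B1,B2}. They showed that each $f\in C[0,1]$ has a unique continuous extension to $\R$ for which d'Alembert's formula keeps both moments over $[0,1]$ constant. Their main theorem \cite[Thm.~2.5]{BM} says that these extensions define a cosine family in $C[0,1]$, generated by the second derivative with the boundary conditions
\begin{equation}\label{bc}
f'(0)=f'(1)=f(1)-f(0).
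\end{equation}
The theorem was later extended to other pairs of moments in \cite{BG} and to more general pairs of functionals in \cite{BGM}. We did not have the texts of these two papers at hand, so the comparison below is with \cite{BM}. Generation can also be reduced, by splitting functions into even and odd parts, to generation theorems for Neumann and Robin conditions (see \cite[Sect.~3]{BM} and \cite{CKW}), but the work is then done by those theorems.

In \cite{BM} the extension is assembled from two sequences of functions on $[0,1]$. These solve a coupled system of Volterra equations, treated by Banach's fixed point theorem, and a separate induction shows that the pieces fit together. The generator is then determined by matching one-sided derivatives of the extension, solving the resolvent equation, and examining a determinant.

The proof in Section~\ref{s2} needs none of these steps. It rests on two observations. First, the admissible extensions are the fixed points of a single operator on $C(\R)$, a reflection in the endpoints with an integral correction. The correction vanishes at the endpoints, so continuity is automatic, and one crude estimate gives existence, uniqueness and continuous dependence together. Second, both inclusions in the description of the generator follow by integrating an extension twice. We never have to differentiate the formula for the extension or consider a resolvent, and from the theory of cosine families the generation theorem uses only the definitions.

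We keep from \cite{B1,BM} the method of images itself, the idea of differentiating the moment conditions in time, the derivation of the cosine equation from an invariant subspace, and the argument for uniqueness of the semigroup. On $[-1,2]$ our reflection rule agrees with the first step of the recurrence in \cite{BM}, and similar rules are known for Robin conditions \cite{CKW}. Its iteration is the method of steps, familiar from delay equations.

Sections~\ref{s3} and~\ref{s4} are not needed for the main theorem. They give brief proofs of the symmetry and convergence results of \cite{BM}.

\section{The moments-preserving cosine family: proof of the generation theorem}\label{s2}

We consider real functions; in the complex case one treats real and imaginary parts separately. The space $C[0,1]$ carries the supremum norm $\|\cdot\|$, the space of all continuous functions on $\R$ is denoted by $C(\R)$, and $R\colon C(\R)\to C[0,1]$ is the restriction map. A \emph{strongly continuous cosine family} is a strongly continuous family $(\mathrm{Cos}(t))_{t\in\R}$ of bounded operators such that $\mathrm{Cos}(0)=\Id$ and
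\[
2\,\mathrm{Cos}(t)\,\mathrm{Cos}(s)=\mathrm{Cos}(t+s)+\mathrm{Cos}(t-s),\qquad s,t\in\R .
\]
Its \emph{generator} is $f\mapsto\lim_{t\to0}2t^{-2}(\mathrm{Cos}(t)f-f)$, defined wherever this limit exists. The cosine equation is satisfied in $C(\R)$ by d'Alembert's operators
\[
C(t)u(x):=\tfrac12\,[u(x+t)+u(x-t)].
\]
For $u$ in $C[0,1]$ or in $C(\R)$, let $F_iu:=\int_0^1x^iu(x)\ud x$, $i=0,1$. Our object of study is the linear space
\[
X:=\{u\in C(\R): F_iC(t)u=F_iu\ \text{ for all } t\in\R \text{ and } i=0,1\}.
\]

For $u\in C(\R)$ and $t\ge0$ put
\[
q_u(t):=2\int_0^t\e^{2(t-s)}\,[u(1-s)-u(s)]\ud s,
\]
and define $Tu$ by $Tu:=u$ on $[0,1]$ and
\begin{equation}\label{T}
Tu(1+t):=u(1-t)+q_u(t),\qquad Tu(-t):=u(t)-q_u(t),\qquad t\ge0 .
\end{equation}
Since $q_u(0)=0$, this defines a linear map $T\colon C(\R)\to C(\R)$.

\begin{lem}\label{fix}
A function $u\in C(\R)$ belongs to $X$ if and only if $Tu=u$.
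\end{lem}

\begin{proof}
Let $v$ be a primitive of $u$, and let $g_t(x):=v(x+t)+v(x-t)$. Then $g_t'=2C(t)u$, and integration by parts gives
\[
2F_1C(t)u=g_t(1)-F_0g_t,\qquad 2(F_1-F_0)C(t)u=g_t(0)-F_0g_t .
\]
Both expressions are even in $t$. Hence $u\in X$ if and only if their $t$-derivatives vanish for $t\ge0$, that is, if and only if
\begin{equation}\label{refl}
u(1+t)-u(1-t)=u(t)-u(-t)=p(t),\qquad t\ge0,
\end{equation}
where $p(t):=\int_0^1[u(x+t)-u(x-t)]\ud x$. The equation $Tu=u$ is \eqref{refl} with $q_u$ in place of $p$. So it suffices to show that each of the two conditions implies $p=q_u$.

We have $p'(t)=u(1+t)-u(t)+u(1-t)-u(-t)$ and $q_u'(t)=2q_u(t)+2[u(1-t)-u(t)]$, whence
\[
(p-q_u)'(t)=[u(1+t)-u(1-t)]+[u(t)-u(-t)]-2q_u(t).
\]
The right-hand side equals $2(p-q_u)(t)$ if $u\in X$, and equals $0$ if $Tu=u$. Since $p(0)=q_u(0)=0$, in both cases $p=q_u$.
\end{proof}

For $n=0,1,2,\dots$ let $I_n:=[-n,n+1]$ and $\|u\|_n:=\max_{I_n}|u|$.

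\begin{prop}\label{ext}
Each $f\in C[0,1]$ has exactly one extension $Ef\in X$. The map $E$ is linear, and $\|Ef\|_n\le M_n\|f\|$ with constants $M_n$ independent of $f$.
\end{prop}

\begin{proof}
Let $n\ge1$ and $0\le t\le n$. The right-hand sides in \eqref{T} involve only values of $u$ on $I_{n-1}$, and $|q_u(t)|\le2(\e^{2n}-1)\|u\|_{n-1}$. Therefore
\begin{equation}\label{est}
\|Tu\|_n\le2\e^{2n}\|u\|_{n-1},\quad\text{and so}\quad \|T^nu\|_n\le M_n\|u\|_0,\qquad u\in C(\R),
\end{equation}
with $M_n:=2^n\e^{n(n+1)}$. By Lemma~\ref{fix}, $\|u\|_n\le M_n\|Ru\|$ for all $u\in X$. This proves uniqueness and the bound.

For existence, take any continuous extension $u$ of $f$. Since $\|Tu-u\|_0=0$, \eqref{est} gives $T^{n+1}u=T^nu$ on $I_n$. Hence there is a $\tilde f\in C(\R)$ that equals $T^nu$ on $I_n$ for every $n$. It extends $f$, and by \eqref{est} we have $T\tilde f=T^{n+1}u=\tilde f$ on every $I_{n+1}$, so $\tilde f\in X$. Thus $R\colon X\to C[0,1]$ is a linear bijection, and $E$ is its inverse.
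\end{proof}

By the definition of $X$, the function $Ef$ is the \emph{integral extension} of $f$ introduced in \cite{BM}. Let $D$ be the set of all $f\in C^2[0,1]$ that satisfy \eqref{bc}. Since $F_0f''=f'(1)-f'(0)$ and $F_1f''=f'(1)-f(1)+f(0)$,
\begin{equation}\label{D}
D=\{f\in C^2[0,1]: F_0f''=F_1f''=0\}.
\end{equation}

\begin{thm}[{\cite[Thm.~2.5]{BM}}]\label{main}
The Kelvin formula
\[
\cic(t):=RC(t)E,\qquad t\in\R,
\]
defines a strongly continuous cosine family in $C[0,1]$ with $F_i\cic(t)=F_i$ for all $t\in\R$ and $i=0,1$. Its generator $A$ has domain $D$, and $Af=f''$.
\end{thm}

\begin{proof}
\textbf{Step 1.} \emph{The cosine family.} If $u\in X$, then
\[
F_iC(t)C(s)u=\tfrac12F_i\,[C(t+s)u+C(t-s)u]=F_iu=F_iC(s)u,
\]
so $C(s)$ leaves $X$ invariant. As $ER$ is the identity on $X$, it follows that $\cic(t)\cic(s)=RC(t)C(s)E$. Thus $\cic$ inherits the cosine equation from $C$, and $\cic(0)=RE=\Id$. By Proposition~\ref{ext}, $\|\cic(t)\|\le M_n$ for $|t|\le n$. The family is strongly continuous because $Ef$ is uniformly continuous on compact intervals, and it preserves the moments because $Ef\in X$.

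To find the generator, put $\Delta_t:=2t^{-2}(C(t)-\Id)$, so that $Af=\lim_{t\to0}R\Delta_tEf$. By Taylor's formula,
\begin{equation}\label{taylor}
\lim_{t\to0}R\Delta_tu=Ru''\quad\text{in }C[0,1],\qquad u\in C^2(\R).
\end{equation}

\textbf{Step 2.} \emph{$D\subset D(A)$.} Given $f\in D$, let $u\in C^2(\R)$ satisfy
\[
u''=E(f''),\qquad u(0)=f(0),\qquad u'(0)=f'(0).
\]
Then $Ru=f$. For $i=0,1$, the function $t\mapsto F_iC(t)u$ is even, and by \eqref{D} its second derivative is $F_iC(t)E(f'')=F_if''=0$. It is therefore constant. Hence $u\in X$, that is, $u=Ef$. Now \eqref{taylor} shows that $f\in D(A)$ and $Af=f''$.

\textbf{Step 3.} \emph{$D(A)\subset D$.} Given $f\in D(A)$, let $u\in C^2(\R)$ satisfy $u''=Ef$, and put $f_t:=R\Delta_tu\in C^2[0,1]$. As $t\to0$, we have $f_t\to f$ by \eqref{taylor} and $f_t''=R\Delta_tEf\to Af$, both uniformly. The functions $f_t(x)-\int_0^x(x-y)f_t''(y)\ud y$ are affine in $x$, and hence so is their limit $f(x)-\int_0^x(x-y)Af(y)\ud y$. Thus $f\in C^2[0,1]$ and $f''=Af$. Finally, $F_if''=\lim_{t\to0}F_i\Delta_tEf=0$ because $Ef\in X$, so $f\in D$ by \eqref{D}.
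\end{proof}

For the uniqueness statement we recall some standard facts \cite[Sect.~3.14, in particular Thm.~3.14.17 and its proof]{ABHN}. A strongly continuous cosine family is determined by its generator. This generator also generates a strongly continuous holomorphic semigroup, given by the Weierstrass formula, which in our case reads
\begin{equation}\label{W}
\e^{tA}f=\frac1{\sqrt{\pi t}}\int_0^\infty\e^{-s^2/(4t)}\cic(s)f\ud s,\qquad t>0 .
\end{equation}

\begin{thm}[{\cite[Thm.~2.6]{BM}}]\label{uniq}
The semigroup $(\e^{tA})_{t\ge0}$ preserves $F_0$ and $F_1$. Conversely, let $B$ be a restriction of the operator $C^2[0,1]\ni f\mapsto f''$. If $B$ generates a strongly continuous semigroup or cosine family in $C[0,1]$ preserving $F_0$ and $F_1$, then $B=A$.
\end{thm}

\begin{proof}
The first claim follows from \eqref{W}. Applying $F_i$ to the difference quotients that define $Bf$, we get $F_if''=0$ for $f\in D(B)$, so $B\subset A$ by \eqref{D}. For large $\lambda$, the operator $\lambda-B$ is surjective and $\lambda-A$ is injective. Hence $B=A$.
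\end{proof}

\begin{rem}
The proofs of both theorems use the particular form of $F_0$ and $F_1$ only through Proposition~\ref{ext}. They apply unchanged, with $D$ defined by \eqref{D}, to any pair of bounded functionals on $C[0,1]$ for which the conclusion of that proposition holds.
\end{rem}

\section{Even and odd parts of $\cic$}\label{s3}

Let $Ju(x):=u(1-x)$, both in $C[0,1]$ and in $C(\R)$. We call $u$ \emph{even} if $Ju=u$ and \emph{odd} if $Ju=-u$.

\begin{prop}[{cf.\ \cite[Lemma~3.1 and Prop.~3.2]{BM}}]
The operators $\cic(t)$ leave the subspaces of even and of odd functions invariant. On these subspaces, \eqref{bc} reduces to $f'(0)=0$ and to $f'(0)=-2f(0)$, respectively. If $f$ is even, then $Ef$ has period $1$, and so $\|\cic(t)f\|\le\|f\|$ for all $t$.
\end{prop}

\begin{proof}
We have $JC(t)=C(t)J$, $F_0J=F_0$ and $F_1J=F_0-F_1$. Hence $J$ leaves $X$ invariant, so $EJ=JE$ and $\cic(t)J=J\cic(t)$. An even $f\in C^2[0,1]$ satisfies $f(1)=f(0)$ and $f'(1)=-f'(0)$, while an odd one satisfies $f(1)=-f(0)$ and $f'(1)=f'(0)$; this gives the boundary conditions. If $f$ is even, then so is $u=Ef$, and $q_u=0$. Thus $Tu=u$ yields $u(1+t)=u(1-t)$ for $t\ge0$, hence for all real $t$, and $u(1-t)=u(t)$.
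\end{proof}

\section{Long-time behavior of the semigroup}\label{s4}

Let $Pf$ be the affine function with the same moments of order $0$ and $1$ as $f$:
\[
Pf(x):=F_0f+\bigl(F_1f-\tfrac12F_0f\bigr)(12x-6).
\]
Then $P$ is a bounded projection onto the affine functions, and $P\e^{tA}=P$ by Theorem~\ref{uniq}. We shall use Wirtinger's inequality \cite[Thm.~258]{HLP}: if $z\in C^1[0,1]$, $z(0)=z(1)$ and $F_0z=0$, then $\int_0^1(z')^2\ge4\pi^2\int_0^1z^2$. The idea of measuring a function by the $L^2$-norm of its primitive is taken from \cite{MN}.

\begin{thm}[{cf.\ \cite[Thm.~4.3]{BM}}]\label{asym}
There is a constant $M$ such that
\[
\|\e^{tA}-P\|\le M\e^{-4\pi^2t},\qquad t\ge0 .
\]
\end{thm}

\begin{proof}
It is enough to consider $t\ge1$. Fix $f\in C[0,1]$, and let $y_t:=\e^{tA}f$ and $w_t:=Ay_t$. Since the semigroup is holomorphic, $y_t$ and $w_t$ belong to $D$, we have $\frac{\mathrm d}{\mathrm dt}w_t=w_t''$ in $C[0,1]$, and $\|w_1\|\le c\|f\|$ with $c$ independent of $f$. Put
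\[
z_t(x):=\int_0^xw_t(s)\ud s=y_t'(x)-y_t'(0).
\]
Conditions \eqref{bc} for $y_t$ give $z_t(0)=z_t(1)=F_0z_t=0$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\int_0^1z_t^2=2\int_0^1z_t\,\bigl(w_t'-w_t'(0)\bigr)=-2\int_0^1(z_t')^2\le-8\pi^2\int_0^1z_t^2,
\]
and so $\|z_t\|_{L^2}\le c\,\e^{-4\pi^2(t-1)}\|f\|$. The function $Z_t(x):=\int_0^xz_t(s)\ud s$ differs from $y_t$ by an affine function, and $\|Z_t\|\le\|z_t\|_{L^2}$. The claim follows, because $\e^{tA}f-Pf=(\Id-P)y_t=(\Id-P)Z_t$.
\end{proof}

The rate is optimal, since $\cos2\pi x$ is an eigenfunction of $A$ with eigenvalue $-4\pi^2$. Moreover, $PA=0$ on $D$ by \eqref{D}, so Theorem~\ref{asym} shows that no nonzero eigenvalue exceeds $-4\pi^2$. The estimate thus contains that of \cite[Thm.~4.3]{BM}, where the exponent is required to lie strictly above the second eigenvalue.

\end{document}
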